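\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\rl}{\mathbb{R}}
\newcommand{\ai}{\sqrt{-1}}
\newcommand{\cst}{\mathrm{const}}
\newcommand{\ddbar}{\partial\bar{\partial}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{A short proof of the existence of twisted constant scalar curvature K\"ahler metrics with a large twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

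\begin{abstract}
Let $\omega$ and $\alpha$ be K\"ahler metrics on a compact complex manifold, with $\Lambda_\omega\alpha$ constant. A theorem of Hashimoto states that $S(\omega')-R\Lambda_{\omega'}\alpha=\cst$ has a solution $\omega'\in[\omega]$ whenever $R$ is large. We give a short proof of this theorem. We invert the linearisation at $\omega$ itself, with a bound uniform in $R$, and apply the contraction mapping theorem on a ball independent of $R$. No approximate solutions need to be constructed.
\end{abstract}

\tableofcontents

\section{Introduction and statement of the results}

\subsection{Twisted cscK metrics and the start of Chen's continuity path}

Throughout, $(X,\omega)$ is a compact connected K\"ahler manifold of complex dimension $n$. We write $S(\omega)$ for the scalar curvature, $\Lambda_\omega$ for the trace with respect to $\omega$, and $\omega_\phi:=\omega+\ai\ddbar\phi$. To find constant scalar curvature K\"ahler (cscK) metrics in $[\omega]$, X.X.~Chen \cite{chen} suggested fixing a second K\"ahler metric $\alpha$ and following the path
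\begin{equation}\label{path}
tS(\omega_\phi)-(1-t)\Lambda_{\omega_\phi}\alpha=\cst,\qquad 0\le t\le 1 .
\end{equation}
For $t>0$ we may put $R=(1-t)/t$, and (\ref{path}) becomes
\begin{equation}\label{tcsck}
S(\omega_\phi)-R\Lambda_{\omega_\phi}\alpha=\cst .
\end{equation}
Its solutions are called \textbf{$R\alpha$-twisted cscK} metrics (cf.~\cite{fine,stoppa}). The order of (\ref{path}) drops from four to two at $t=0$, so the implicit function theorem does not directly answer the following question.

\begin{question}[{X.X.~Chen \cite[Question 1.6]{chen}}]
Does solvability of (\ref{path}) at $t=0$ imply solvability for all small $t>0$?
\end{question}

Hashimoto \cite{hashimoto} showed that it does, and Zeng \cite{zeng} independently treated the case $\alpha=\omega$. The purpose of this paper is to give a simpler proof of the general result.

\begin{theorem}[Hashimoto]\label{main}
Let $\omega$ and $\alpha$ be K\"ahler metrics on $X$ with $\Lambda_\omega\alpha$ constant. There is a number $R(\omega,\alpha)>0$, determined by $\omega$ and $\alpha$, such that for every $R\ge R(\omega,\alpha)$ the equation (\ref{tcsck}) has a solution $\phi_R\in C^\infty(X,\rl)$ with $\omega_{\phi_R}>0$.
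\end{theorem}

The proof also shows how these solutions approach the one at $t=0$.

\begin{corollary}\label{rate}
The solutions constructed in \S\ref{proof} satisfy $\|\omega_{\phi_R}-\omega\|_{C^l}=O(R^{-1})$ as $R\to\infty$, for every $l\in\mathbb{N}$.
\end{corollary}

\begin{remark}\label{idea}
The idea is as follows. The inverse of the linearisation of (\ref{tcsck}) at $\omega$ gains four derivatives with norm $O(1)$, and it gains two derivatives with norm $O(R^{-1})$. We use the first bound on the scalar curvature, which has order four. We use the second on $R\Lambda_{\omega_\phi}\alpha$, which has order two, and there it cancels the factor $R$. The second bound also makes the initial error $S(\omega)$ contribute only $O(R^{-1})$.
\end{remark}

\subsection{Relationship to earlier proofs}

The closest earlier works are \cite{hashimoto} and \cite{zeng}. Both bound the inverse of the linearised operator by a positive power of $R$. They must then work on a ball which shrinks as $R\to\infty$, and its centre must solve the equation to high order in $R^{-1}$. Hashimoto, following the method of Fine \cite{fine}, constructs approximate solutions of every order, changes the twist so that they become exact, estimates the first eigenvalue of the linearisation at these $R$-dependent metrics, and restores the twist by a quantitative inverse function theorem. Zeng reduces to a nonlocal second order equation, constructs three correction terms, and combines $L^p$ and Schauder estimates with a contraction argument. The weighted versions in \cite{djl,hanliu} build on \cite{hashimoto}, and the parabolic version in \cite{heli} also uses approximate solutions of high order.

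Our argument needs no correction terms, no change of twist, and no comparison of powers of $R$. The base point, the norms and the ball are all independent of $R$. It rests on the single inequality (\ref{coercive}) below, which comes from an integration by parts.

There is also a global approach to twisted cscK metrics, through coercivity of the twisted $K$-energy and the a priori estimates of Chen--Cheng \cite{chencheng}. Liu \cite{liu1,liu2} has recently replaced the continuity method in that theory by Schauder's fixed point theorem, using the Aubin--Yau theorem together with global a priori estimates. None of these results is used here.

The tools that we do use are classical. Estimates for linear elliptic singular perturbations that are uniform in the parameter go back to Vishik--Lyusternik \cite{vl}, Huet \cite{huet} and Frank \cite{frank}. Proposition \ref{inverse} is an elementary estimate of this kind, proved by the usual commutator argument for G\aa rding's inequality. For the use of uniform bounds in nonlinear singular perturbation problems, see \cite{nr} and the references there. The map that we iterate is the one from the standard proof of the inverse function theorem, as it is in \cite{zeng}. The simplification comes from estimating the two terms of (\ref{tcsck}) in different Sobolev spaces, as in Remark \ref{idea}.

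\section{Linearisation of the equation at $\omega$}\label{linear}

We assume from now on that $\Lambda_\omega\alpha$ is constant. In holomorphic coordinates write $\omega=\ai\, g_{i\bar j}\,dz^i\wedge d\bar z^j$, $\alpha=\ai\,\alpha_{i\bar j}\,dz^i\wedge d\bar z^j$ and $g_\phi=(g_{i\bar j}+\phi_{i\bar j})$. The two terms of (\ref{tcsck}) are given by
\begin{equation}\label{local}
\cS(\phi):=S(\omega_\phi)=-g_\phi^{i\bar j}\partial_i\partial_{\bar j}\log\det g_\phi,
\qquad
\cJ(\phi):=\Lambda_{\omega_\phi}\alpha=g_\phi^{i\bar j}\alpha_{i\bar j}.
\end{equation}
Let $\Delta u:=g^{i\bar j}u_{i\bar j}$. We raise indices with $g$, so that $\alpha^{i\bar j}=g^{i\bar l}g^{k\bar j}\alpha_{k\bar l}$, and likewise for the Ricci form $\Ric$ of $\omega$.

\begin{definition}
We define linear differential operators on real functions by
\[
Au:=\Delta^2u+\Ric^{i\bar j}u_{i\bar j},\qquad Bu:=-\alpha^{i\bar j}u_{i\bar j},\qquad P_R:=A+RB .
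\]
\end{definition}

Differentiating (\ref{local}) at $\phi=0$ gives
\begin{equation}\label{deriv}
D\cS|_0=-A,\qquad D\cJ|_0=B,
\end{equation}
so the linearisation of $\cS-R\cJ$ at $0$ is $-P_R$.

\begin{lemma}\label{lemB}
The operator $B$ is elliptic. It is symmetric and nonnegative on $L^2(X,\omega^n)$, and its kernel consists of the constants.
\end{lemma}

\begin{proof}
Ellipticity follows from $\alpha>0$. Let $\nabla$ be the Levi-Civita connection of $\omega$. As $d\alpha=0$, we have $\nabla_{\bar j}\alpha_{k\bar l}=\nabla_{\bar l}\alpha_{k\bar j}$, and so $\nabla_{\bar j}\alpha^{i\bar j}=g^{i\bar l}\partial_{\bar l}(\Lambda_\omega\alpha)=0$. Hence
\[
\int_X v\,Bu\;\omega^n=\int_X\alpha^{i\bar j}u_i v_{\bar j}\;\omega^n
\]
for smooth real $u,v$. The left side is real, and exchanging $u$ and $v$ conjugates the right side, so $B$ is symmetric. Taking $v=u$ gives the remaining claims.
\end{proof}

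Since (\ref{tcsck}) is an equation modulo constants, we work in the spaces
\[
V_s:=L^2_s(X,\rl)/\rl,\qquad s\in\mathbb{Z},
\]
where $L^2_s$ is the Sobolev space of order $s$. We define their norms by means of $B$. By Lemma \ref{lemB}, $L^2(X,\omega^n)$ has an orthonormal basis of smooth eigenfunctions $e_0=\cst,e_1,e_2,\dots$ of $B$, with eigenvalues $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$. For $u=\sum\hat u_ae_a$ and $v=\sum\hat v_ae_a$, put
\[
\langle u,v\rangle_s:=\sum_{a\ge1}\lambda_a^s\,\hat u_a\hat v_a,\qquad \|u\|_s^2:=\langle u,u\rangle_s .
\]
We shall use the following textbook facts (see e.g.~\cite[Chapters 4, 5 and 13]{taylor}), none of which involves $R$.

\begin{enumerate}
\item[(a)] The norm $\|\cdot\|_s$ is equivalent to the usual quotient norm on $V_s$. It is then clear from the formula that $B:V_{s+2}\to V_s$ is an isometric isomorphism, and that $\langle\,,\rangle_s$ identifies $V_{s-r}$ isometrically with the dual of $V_{s+r}$.
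\item[(b)] A linear differential operator of order at most $d$, which has smooth coefficients and annihilates constants, is bounded from $V_{s+d}$ to $V_s$. The Laplacian $\Delta:V_2\to V_0$ is an isomorphism.
\item[(c)] For integers $s>n$ and $l\ge0$, the space $L^2_s$ is a Banach algebra and $L^2_{s+l}$ embeds continuously in $C^{l,1/2}$.
\end{enumerate}

\begin{notation}
We fix an even integer $p=2m>n+2$; for Theorem \ref{main} the smallest one will do. The constants $c,C,M,R_0,\delta$ below are positive and depend only on $\omega$, $\alpha$ and $p$.
\end{notation}

\begin{lemma}\label{lemC1}
There is an open ball $U\subset V_{p+2}$ centred at $0$ on which $\omega_\phi>0$ and on which the maps
\[
\cS:U\to V_{p-2},\qquad \cJ:U\to V_p
\]
are continuously differentiable. Moreover $\cJ(0)=0$.
\end{lemma}

\begin{proof}
Positivity for small $\phi$ follows from (c). The function $\omega_\phi^n/\omega^n$ is a polynomial in $\nabla^2\phi$ and equals $1$ at $\phi=0$. Multiplication in a Banach algebra is smooth, and so is inversion near $1$. Hence $\phi\mapsto\omega^n/\omega_\phi^n\in L^2_p$ is smooth near $0$. By (\ref{local}) and Cramer's rule, $\cJ(\phi)$ is a polynomial with smooth coefficients in $\omega^n/\omega_\phi^n$ and $\nabla^2\phi$, which lie in $L^2_p$. Similarly, $\cS(\phi)$ is such a polynomial in $\omega^n/\omega_\phi^n$, $\nabla^2\phi$, $\nabla^3\phi$ and $\nabla^4\phi$, which lie in $L^2_{p-2}$. Both spaces are algebras by (c), so both maps are smooth. Finally, $\cJ(0)=\Lambda_\omega\alpha$ is constant, hence zero in $V_p$.
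\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We prove the two bounds of Remark \ref{idea} in \S\ref{secinv}, and use them to solve (\ref{tcsck}) in \S\ref{seccontr}.

\subsection{Construction of a uniformly bounded inverse}\label{secinv}

\begin{proposition}\label{inverse}
There are constants $R_0$ and $M$ such that, for all $R\ge R_0$, the operator $P_R:V_{p+2}\to V_{p-2}$ is an isomorphism and
\begin{align}
\|P_R^{-1}f\|_{p+2}&\le M\|f\|_{p-2}&&\text{for }f\in V_{p-2},\label{four}\\
R\,\|P_R^{-1}f\|_{p+2}&\le M\|f\|_{p}&&\text{for }f\in V_{p}.\label{two}
\end{align}
\end{proposition}

\begin{proof}
The scalar differential operators $B^mA$ and $\Delta^2B^m$ have order $p+4$ and the same principal symbol. Their difference $E:=B^mA-\Delta^2B^m$ therefore has order at most $p+3$, and it annihilates constants. Let $u$ be smooth and put $v:=B^mu$, so that $\|v\|_s=\|u\|_{p+s}$ for all $s$. Integrating by parts and using (a) and (b), we obtain
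\begin{align*}
\langle Au,u\rangle_p=\langle B^mAu,v\rangle_0
&=\|\Delta v\|_0^2+\langle Eu,v\rangle_0\\
&\ge 2c\|v\|_2^2-\|Eu\|_{-1}\|v\|_1\\
&\ge 2c\|u\|_{p+2}^2-C\|u\|_{p+2}\|u\|_{p+1}.
\end{align*}
By our choice of norms, $\langle Bu,u\rangle_p=\|u\|_{p+1}^2$. Thus for $R\ge R_0:=C^2/(4c)$ we have
\begin{equation}\label{coercive}
\langle P_Ru,u\rangle_p\ \ge\ 2c\|u\|_{p+2}^2-C\|u\|_{p+2}\|u\|_{p+1}+R\|u\|_{p+1}^2\ \ge\ c\|u\|_{p+2}^2 ,
\end{equation}
and by density this holds for all $u\in V_{p+2}$.

The Lax--Milgram theorem \cite[Theorem 5.8]{gt} says that a bounded operator $P$ from a real Hilbert space to its dual, satisfying $(Pu)(u)\ge c\|u\|^2$ for all $u$, is invertible with $\|P^{-1}\|\le1/c$. Since $\langle\,,\rangle_p$ identifies $V_{p-2}$ with the dual of $V_{p+2}$, the operator $P_R$ is an isomorphism and (\ref{four}) holds for any $M\ge1/c$.

Given $f\in V_p$, put $w:=B^{-1}f$, so that $\|w\|_{p+2}=\|f\|_p$. Then $Rf=P_Rw-Aw$, that is,
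\[
RP_R^{-1}f=w-P_R^{-1}Aw .
\]
Hence (\ref{two}) holds for any $M\ge1+c^{-1}\|A\|_{V_{p+2}\to V_{p-2}}$.
\end{proof}

\subsection{Applying the contraction mapping theorem}\label{seccontr}

By Lemma \ref{lemC1} we can choose $\delta>0$ so that the closed ball $K:=\{\|\phi\|_{p+2}\le\delta\}$ lies in $U$ and
\begin{equation}\label{small}
\big\|D\cS|_\phi-D\cS|_0\big\|_{V_{p+2}\to V_{p-2}}+\big\|D\cJ|_\phi-D\cJ|_0\big\|_{V_{p+2}\to V_{p}}\le\frac1{2M}
\qquad\text{for all }\phi\in K .
\end{equation}
This choice does not involve $R$. For
\[
R\ge R(\omega,\alpha):=\max\big\{R_0,\ 2M\delta^{-1}\|S(\omega)\|_p\big\},
\]
define $\Phi_R:U\to V_{p+2}$ by
\[
\Phi_R(\phi):=\phi+P_R^{-1}\big(\cS(\phi)-R\cJ(\phi)\big).
\]
A point $\phi$ is fixed by $\Phi_R$ exactly when $\cS(\phi)-R\cJ(\phi)=0$ in $V_{p-2}$, which is the equation (\ref{tcsck}).

By (\ref{deriv}),
\[
D\Phi_R|_\phi=P_R^{-1}\big(D\cS|_\phi-D\cS|_0\big)-RP_R^{-1}\big(D\cJ|_\phi-D\cJ|_0\big).
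\]
We apply (\ref{four}) to the first term and (\ref{two}) to the second. With (\ref{small}), this shows that $D\Phi_R|_\phi$ has norm at most $1/2$ on $V_{p+2}$ for $\phi\in K$. So $\Phi_R$ is $\frac12$-Lipschitz on the convex set $K$. Since $\cJ(0)=0$, the bound (\ref{two}) also gives
\[
\|\Phi_R(0)\|_{p+2}=\|P_R^{-1}S(\omega)\|_{p+2}\le\frac MR\|S(\omega)\|_p\le\frac\delta2 .
\]
Hence $\Phi_R$ is a contraction of $K$ into itself, and it has a unique fixed point $\phi_R\in K$. This point solves (\ref{tcsck}), has $\omega_{\phi_R}>0$, and satisfies
\begin{equation}\label{size}
\|\phi_R\|_{p+2}\le2\|\Phi_R(0)\|_{p+2}\le\frac{2M}R\|S(\omega)\|_p .
\end{equation}

It remains to check that $\phi:=\phi_R$ is smooth, which is a standard bootstrap with $R$ fixed. We use Schauder regularity \cite[Theorem 6.17]{gt}: a $C^2$ solution of a linear second order elliptic equation, whose coefficients and right side are locally $C^{k,1/2}$, is locally $C^{k+2,1/2}$. By (c), $\phi\in C^{4,1/2}$. Put $F:=\log(\omega_\phi^n/\omega^n)$ and let $x$ be any real local coordinate. The equation (\ref{tcsck}) and the $x$-derivative of the definition of $F$ read
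\[
g_\phi^{i\bar j}F_{i\bar j}=\Lambda_{\omega_\phi}(\Ric-R\alpha)-\cst,
\qquad
g_\phi^{i\bar j}(\partial_x\phi)_{i\bar j}=\partial_x(F+\log\det g)-g_\phi^{i\bar j}\partial_xg_{i\bar j}.
\]
Suppose $\phi\in C^{l,1/2}$ with $l\ge4$, so that $g_\phi^{i\bar j}$ and $F$ are in $C^{l-2,1/2}$. The first equation gives $F\in C^{l,1/2}$. The second then gives $\partial_x\phi\in C^{l,1/2}$, so $\phi\in C^{l+1,1/2}$. By induction $\phi$ is smooth, and Theorem \ref{main} is proved. \qed

\section{Proof of Corollary \ref{rate}}

Given $l$, run the argument of \S\ref{proof} with an even integer $q\ge p+l$ in place of $p$. By (\ref{size}), for large $R$ it gives solutions $\phi'_R$ of (\ref{tcsck}) with $\|\phi'_R\|_{q+2}=O(R^{-1})$. Once $R$ is large enough, $\phi'_R$ lies in the original ball $K\subset V_{p+2}$. It is then a fixed point of $\Phi_R$ in $K$, so it equals $\phi_R$ modulo constants. Thus $\|\phi_R\|_{q+2}=O(R^{-1})$, and the embedding in (c) gives $\|\ai\ddbar\phi_R\|_{C^l}=O(R^{-1})$. \qed

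\end{document}
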